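\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[A short proof of a family of $q$-congruences modulo $\Phi_n(q)^4$]
{A short proof of the Guo--Schlosser congruences modulo the fourth power
of a cyclotomic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 33D15; Secondary 11A07, 11B65}

\keywords{basic hypergeometric series; $q$-congruences; cyclotomic polynomial;
Lagrange interpolation; creative microscoping.}

\begin{document}

\begin{abstract}
Guo and Schlosser obtained a two-parameter family of $q$-congruences modulo
the fourth power of a cyclotomic polynomial from Andrews' multiseries
transformation and a summation of Gasper. We give a short, self-contained
proof that involves only single sums. A third-order perturbation of the sum
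vanishes by Lagrange interpolation, which accounts for three powers of the
cyclotomic polynomial. Reversing the order of summation supplies the fourth.
\end{abstract}

\maketitle

\section{Introduction}

Ramanujan's series for $1/\pi$ from 1914 \cite{Ramanujan} led Van Hamme
\cite{Hamme}, in 1997, to a list of conjectural supercongruences for truncated
hypergeometric series. Long and Ramakrishna \cite[Thm.~2]{LR} settled and
extended the entry (D.2) of this list in 2016. One consequence of their theorem
is that, for primes $p\equiv 5\pmod 6$,
\begin{equation}\label{eq:LR}
\sum_{k=0}^{p-1}(6k+1)\frac{(\frac13)_k^6}{k!^6}\equiv 0\pmod{p^4},
\end{equation}
with $(a)_k=a(a+1)\cdots(a+k-1)$.

Guo and Schlosser \cite{GS4} placed a $q$-analogue of \eqref{eq:LR} in a family
with two parameters. To state it, we write
\[
(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j),\qquad (a,b;q)_k=(a;q)_k(b;q)_k,\qquad
[m]=\frac{1-q^m}{1-q},
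\]
and let $\Phi_n(q)$ be the $n$-th cyclotomic polynomial. A rational function of
$q$ is congruent to $0$ modulo a polynomial if that polynomial divides the
numerator of its reduced form.

The aim of this note is to give a simpler proof of their main result
\cite[Thm.~1]{GS4}. It was stated there for $d\geqslant3$, and the proof below
covers $d=2$ as well.

\begin{theorem}[Guo and Schlosser]\label{thm:1}
Suppose that $d\geqslant 2$ and $r\leqslant d-2$ are coprime integers.
For every integer $n\geqslant d-r$ with $n\equiv -r\pmod d$, we have
\begin{equation}\label{eq:main}
\sum_{k=0}^{M}[2dk+r]\frac{(q^r;q^d)_k^{2d}}{(q^d;q^d)_k^{2d}}\,q^{d(d-1-r)k}
\equiv 0\pmod{\Phi_n(q)^4},
\end{equation}
both for $M=n-1$ and for $M=((d-1)n-r)/d$.
\end{theorem}

Guo and Schlosser applied this theorem to two of their earlier conjectures
\cite[Conjectures~1 and~2]{GS4}, first posed in \cite{GS}. These are the cases
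$r=\pm1$, $d\geqslant3$ of the following statement, which we include for
completeness.

\begin{theorem}\label{thm:2}
Under the hypotheses of Theorem~\ref{thm:1}, the congruence \eqref{eq:main}
holds modulo $[n]\Phi_n(q)^3$.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:1} for general $d$ and $r$ that we
know of is the original one. It converts the sum into a $(d-1)$-fold sum by
Andrews' transformation \cite[Thm.~4]{Andrews}, and checks that the denominators
of the multiple sum do no harm. That sum is then compared with a second multiple
sum, whose vanishing comes from another application of Andrews' transformation
and from Gasper's Karlsson--Minton type summation \cite[Eq.~(5.13)]{Gasper}.

Our proof uses no multiple sums, and the only formula it quotes is Lagrange's
interpolation formula. We regard the sum as a function $S(f)$ of a Laurent
polynomial $f(x)$, evaluated at $f=(1-x)^{2d}/x^d$. The numerator of $S(f)$ is
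divisible by $\Phi_n(q)$ identically in $f$. A change of $f$ by a multiple of
$\Phi_n(q)^3$ therefore does not affect our sum modulo $\Phi_n(q)^4$, and we
exhibit one such change that makes it exactly zero.

Several ingredients have precedents. Pairing terms from opposite ends of the sum
is how congruences modulo $\Phi_n(q)$ are proved in \cite{GS} and
\cite[Section~3]{GS4}. Lemma~\ref{lem:zero} below amounts to a terminating case
of Gasper's summation, and the derivation of such identities by partial
fractions or interpolation is known (see \cite{Chu,RS}). Introducing an auxiliary
variable to separate the factors of the modulus is the idea behind the creative
microscoping of Guo and Zudilin \cite{GZ}. In \cite{GS3}, that method was combined
with Gasper's summation to treat a related family modulo $\Phi_n(q)^3$.
Perturbations whose low-order terms cancel are familiar in the $p$-adic setting
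(see \cite{LR,GLS,Bao}). What we add is the particular perturbation in
Lemma~\ref{lem:approx}, and the observation that the pairing of terms turns its
third-order accuracy into a congruence of fourth order.

Theorem~\ref{thm:1} is proved in Section~\ref{sec:thm1}, and Theorem~\ref{thm:2}
in Section~\ref{sec:thm2}. Section~\ref{sec:final} contains a question about the
next power of $\Phi_n(q)$.

\section{Proof of Theorem \ref{thm:1}}\label{sec:thm1}

Let $R=\mathbb{Q}[q,q^{-1}]$, and put
\[
Q=q^d,\qquad A=q^r,\qquad t=q^n,\qquad h=\frac{n+r}{d}-1,\qquad
N=\frac{(d-1)n-r}{d}.
\]
By the hypotheses, $n\geqslant2$, $\gcd(d,n)=1$, $h$ is a nonnegative integer,
and $N=n-1-h<n$. Moreover,
\begin{equation}\label{eq:rel}
At=Q^{h+1},\qquad AQ^N=t^{d-1},\qquad N-(d-1)h=d-1-r>0.
\end{equation}

For a Laurent polynomial $f(x)$ that does not vanish at $Q^{-1},\dots,Q^{-N}$,
define
\[
\langle f\rangle_k=\prod_{j=1}^{k}\frac{f(AQ^{j-1})}{f(Q^{-j})},\qquad
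S(f)=\sum_{k=0}^{N}(Q^{-k}-AQ^k)\langle f\rangle_k .
\]
Clearly $\langle f\rangle_k$ is multiplicative in $f$. For $y(x)=(1-x)^2/x$ we
have $\langle y\rangle_k=(Q/A)^k(A;Q)_k^2/(Q;Q)_k^2$. Hence the $k$-th summand
$T_k$ of \eqref{eq:main} satisfies
\begin{equation}\label{eq:term}
(1-q)\,T_k=(Q^{-k}-AQ^k)\langle y^d\rangle_k .
\end{equation}

We begin with a divisibility property that holds for every $f$. Let $u$ be a
further indeterminate.

\begin{lemma}\label{lem:reverse}
For every $m\geqslant0$ and every Laurent polynomial $f(x)$ with coefficients
in $R[u]$, the sum
\[
W_m(f)=\sum_{k=0}^{m}(Q^{-k}-AQ^k)\prod_{j=1}^{k}f(AQ^{j-1})
\prod_{j=k+1}^{m}f(Q^{-j})
\]
is divisible by $1-AQ^m$ in $R[u]$.
\end{lemma}

\begin{proof}
Put $p_k=\prod_{j=k+1}^{m}f(Q^{-j})$. Modulo $1-AQ^m$ we may replace $A$ by
$Q^{-m}$. The $k$-th term then becomes $(Q^{-k}-Q^{-(m-k)})\,p_{m-k}\,p_k$,
which changes sign under $k\mapsto m-k$.
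\end{proof}

Next we find Laurent polynomials at which $S$ vanishes exactly. For $c\in R$, let
\[
E(x)=\frac{(1-x)(1-t^{1-d}x)}{x},\qquad G(x)=\frac{(1-x)(1-tx)}{x}+c .
\]

\begin{lemma}\label{lem:zero}
We have $S(EG^{d-1})=0$ for every $c$ for which this sum is defined.
\end{lemma}

\begin{proof}
Let $z_k=Q^{-k}+AQ^k$ for $0\leqslant k\leqslant N$. Then
\[
z_k-z_j=Q^{-k}(1-Q^{k-j})(1-AQ^{k+j}).
\]
As $d\nmid r$, the $z_k$ are distinct, and
\[
\Delta_k:=\prod_{\substack{0\leqslant j\leqslant N\\ j\ne k}}(z_k-z_j)
=Q^{-Nk}(Q;Q)_k\,(Q^{k-N};Q)_{N-k}\,\frac{(AQ^k;Q)_{N+1}}{1-AQ^{2k}}.
\]
Since $t^{1-d}=1/(AQ^N)$ by \eqref{eq:rel}, we have
\[
\frac{E(AQ^{j-1})}{E(Q^{-j})}
=Q^{N+1}\frac{(1-AQ^{j-1})(1-Q^{j-1-N})}{(1-Q^j)(1-AQ^{N+j})},
\]
and therefore
\begin{equation}\label{eq:weight}
(Q^{-k}-AQ^k)\langle E\rangle_k
=(1-AQ^{2k})\frac{(A,Q^{-N};Q)_k}{(Q,AQ^{N+1};Q)_k}\,Q^{Nk}
=\frac{(1-A)\Delta_0}{\Delta_k}.
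\end{equation}

Up to an additive constant, $G(x)$ equals $1/x+tx$. It is thus invariant under
$x\mapsto 1/(tx)=AQ^{-h-1}/x$. In particular $G(AQ^{j-1})=G(Q^{-h-j})$. With
$g(x)=\prod_{j=1}^{h}G(xQ^{-j})$, this gives
\[
\langle G\rangle_k=\prod_{j=1}^{k}\frac{G(Q^{-h-j})}{G(Q^{-j})}
=\prod_{j=1}^{h}\frac{G(Q^{-k-j})}{G(Q^{-j})}=\frac{g(Q^{-k})}{g(1)}.
\]
The same invariance yields $G(AQ^{-j}/x)=G(xQ^{-(h+1-j)})$, so that
$g(A/x)=g(x)$. As the exponents of $x$ in $g$ lie between $-h$ and $h$, it
follows that $g$ is a polynomial of degree at most $h$ in $x+A/x$.
Consequently $\langle G^{d-1}\rangle_k=P(z_k)$ for a polynomial $P$ over
$\mathbb{Q}(q)$, independent of $k$, of degree at most $(d-1)h<N$.
By \eqref{eq:weight},
\[
S(EG^{d-1})=(1-A)\Delta_0\sum_{k=0}^{N}\frac{P(z_k)}{\Delta_k}.
\]
By Lagrange's interpolation formula, the last sum is the coefficient of $z^N$
in $P(z)$, which is $0$.
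\end{proof}

For $c=0$, the product $EG^{d-1}$ agrees with $y^d$ modulo $(1-t)^2$. The free
constant $c$ allows us to gain one more order.

\begin{lemma}\label{lem:approx}
Let $c=\frac d2(1-t)^2$. Then $EG^{d-1}=y^d+(1-t)^3H$ for some Laurent
polynomial $H(x)$ with coefficients in $R$.
\end{lemma}

\begin{proof}
Treat $t=1+\varepsilon$ as an indeterminate, and put $v=x/(x-1)$, so that
$1/y=v(v-1)$. Then
\[
E/y=1+(t^{1-d}-1)v,\qquad G/y=1+v\varepsilon+\tfrac d2\,v(v-1)\varepsilon^2 .
\]
The binomial theorem and the identity $\binom d2+\binom{d-1}2=(d-1)^2$ give
\begin{align*}
E/y&=1-(d-1)v\varepsilon+\tbinom d2v\varepsilon^2+O(\varepsilon^3),\\
(G/y)^{d-1}&=1+(d-1)v\varepsilon
+\Bigl((d-1)^2v^2-\tbinom d2v\Bigr)\varepsilon^2+O(\varepsilon^3).
\end{align*}
The product of these two series is $1+O(\varepsilon^3)$. Thus $EG^{d-1}-y^d$,
which lies in $\mathbb{Q}[x^{\pm1},t^{\pm1}]$, is divisible there by $(1-t)^3$.
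\end{proof}

It remains to join $y^d$ to $EG^{d-1}$ by a line.

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take $c$ and $H$ from Lemma~\ref{lem:approx}, and let
\[
f_u=y^d+uH,\qquad D(u)=\prod_{j=1}^{N}f_u(Q^{-j})\in R[u],\qquad u_0=(1-t)^3 .
\]
Then $f_0=y^d$ and $f_{u_0}=EG^{d-1}$. Up to a power of $q$, $D(0)$ equals
$(Q;Q)_N^{2d}$, which is coprime to $\Phi_n(q)$ because $\gcd(d,n)=1$ and $N<n$.
Since $D(u_0)\equiv D(0)\pmod{\Phi_n(q)}$, we also have $D(u_0)\neq0$. So
$S(f_{u_0})$ is defined.

As $\Phi_n(q)$ divides $1-AQ^N=1-t^{d-1}$, Lemma~\ref{lem:reverse} shows that
\[
D(u)\,S(f_u)=W_N(f_u)=\Phi_n(q)\,V(u)\qquad\text{with }V(u)\in R[u].
\]
Lemma~\ref{lem:zero} gives $V(u_0)=0$. Hence $V(0)=V(0)-V(u_0)$ is divisible in
$R$ by $u_0=(1-q^n)^3$, and
\[
S(y^d)=\frac{\Phi_n(q)\,V(0)}{D(0)}\equiv0\pmod{\Phi_n(q)^4}.
\]
By \eqref{eq:term} and $n\geqslant2$, this is \eqref{eq:main} for $M=N$.

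Finally, let $N<k\leqslant n-1$. Then $1-AQ^N$ is a factor of $(A;Q)_k$, while
$(Q;Q)_k$ is coprime to $\Phi_n(q)$. Thus $T_k\equiv0\pmod{\Phi_n(q)^{2d}}$, and
the case $M=n-1$ follows because $2d\geqslant4$.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:thm2}

We keep the notation of Section~\ref{sec:thm1}, and split the sum into blocks at
a root of unity, as in \cite{GZ} and \cite[Section~4]{GS4}.

\begin{proof}[Proof of Theorem \ref{thm:2}]
In view of Theorem~\ref{thm:1}, it suffices to show that $\sum_{k=0}^{M}T_k$
vanishes at every root of unity $\zeta$ whose order $s>1$ divides $n$.

Let $b_k=(A;Q)_k/(Q;Q)_k$. Since $\gcd(d,s)=1$, the product $(A;Q)_k$ vanishes
at $\zeta$ to order at least $\lfloor k/s\rfloor$, and $(Q;Q)_k$ vanishes there
to exactly that order. So $b_k$ has no pole at $\zeta$. For $\ell\geqslant0$ and
$0\leqslant k<s$, the factorization
$b_{\ell s+k}=b_{\ell s}\,(AQ^{\ell s};Q)_k/(Q^{\ell s+1};Q)_k$ gives
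\begin{equation}\label{eq:block}
T_{\ell s+k}(\zeta)=b_{\ell s}(\zeta)^{2d}\,T_k(\zeta).
\end{equation}

Let $m$ be the least nonnegative residue of $N$ modulo $s$, so that $1-AQ^m$
vanishes at $\zeta$. Then $T_k(\zeta)=0$ for $m<k<s$. By \eqref{eq:term},
\[
\sum_{k=0}^{m}T_k=\frac{W_m(y^d)}{(1-q)\prod_{j=1}^{m}y(Q^{-j})^d}.
\]
At $\zeta$ the numerator vanishes by Lemma~\ref{lem:reverse}, and the denominator
does not. Hence $\sum_{k=0}^{m}T_k(\zeta)=\sum_{k=0}^{s-1}T_k(\zeta)=0$.
Since $M$ is congruent to $m$ or to $s-1$ modulo $s$, equation \eqref{eq:block}
expresses $\sum_{k=0}^{M}T_k(\zeta)$ as a linear combination of these two sums.
\end{proof}

\section{An open problem}\label{sec:final}

The exponent $4$ in Theorem~\ref{thm:1} cannot be raised in general. For
$(d,r,n)=(3,1,2)$ the sum is
\[
1+\frac{q^3[7]}{[3]^6}\equiv 10\,(1+q)^4\pmod{(1+q)^5}.
\]
For $(d,r)=(2,-1)$ and $M=(n+1)/2$, Guo and Schlosser \cite{GS5} found the
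residue modulo $\Phi_n(q)^5$ to be $-(1+3q+q^2)[n]^4$. In general,
Section~\ref{sec:thm1} gives $V(0)\equiv-u_0V'(0)\pmod{u_0^2}$, so the residue is
determined by $V'(0)$ modulo $\Phi_n(q)$. We have not evaluated this quantity.

\begin{problem}
For general $d$ and $r$, find a simple expression for the left-hand side of
\eqref{eq:main} modulo $\Phi_n(q)^5$.
\end{problem}

\end{document}
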